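\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\renewcommand\S{{\mathcal S}}
\newcommand\T{{\mathcal T}}
\newcommand\K{{\mathcal K}}
\newcommand\C{{\mathbf C}}
\renewcommand\u{{\mathbf u}}
\renewcommand\d{{\mathbf d}}
\newcommand\fp{\mathrm{fp}}
\newcommand\exc{\mathrm{exc}}
\newcommand\Ai{\mathrm{Ai}}
\newcommand\Bi{\mathrm{Bi}}
\renewcommand\Im{\operatorname{Im}}

\title{Fixed points and excedances in 123- and 231-avoiding permutations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We treat the two cases left incomplete in Elizalde's enumeration of
permutations avoiding patterns of length~3 by fixed points and excedances.
For the pattern 123 we find the generating function and a single-sum formula
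for its coefficients, and we prove the $\gamma$-positivity conjecture of Fu,
Tang, Han and Zeng. For the patterns 231 and 312 we show that the number of
derangements is asymptotic to a constant times
$4^nn^{-13/14}\exp(-\kappa n^{1/7})$, with $\kappa\approx4.01$ explicit. We
also obtain limit laws when fixed points have any weight $x>0$ other than~1.
The generating function is D-finite but not algebraic in the first case, and
it is not D-finite in the second.
\end{abstract}

\maketitle

\begin{center}MR Subject Classifications: 05A15, 05A05, 05A16\end{center}

\section{Introduction}

Permutations avoiding a set of patterns of length~3 were counted by Simion and
Schmidt \cite{SS}. Robertson, Saracino and Zeilberger \cite{RSZ} began refining
these counts by fixed points. Elizalde \cite{E} considered fixed points and
excedances together. He found rational generating functions for sets of two or
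more patterns, and an algebraic one for each of 132, 213 and 321. For 123 he
gave a fivefold sum for fixed points alone, and asked for a simpler expression
and for a generating function of both statistics. For 231 and 312 he gave
continued fractions.

Later progress on these two cases has been mostly probabilistic. Miner and Pak
\cite{MP} studied the expected number of fixed points. Hoffman, Rizzolo and
Slivken \cite{HRS} found its limit law, which is a sum of two Bernoulli
variables for 123 and lives on the scale $n^{1/4}$ for 231. Chelikavada and
Panzo \cite{CP} weighted each fixed point by a parameter. They left the
patterns 231 and 312 open, and asked whether there is a phase transition. On
the exact side, Fu, Tang, Han and Zeng \cite{FTHZ} conjectured that the
excedance polynomial of 123-avoiding derangements is $\gamma$-positive, with a
prescribed sign at $-1$. Derangements avoiding 123 or 231 are among the topics
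of Vatter's problem list \cite[Section~4]{V}. Vatter notes that some recent
work on his list is not yet public, and we cannot compare our results with it.

\medskip

A permutation $\pi=\pi_1\cdots\pi_n$ \emph{avoids} $\sigma$ if none of its
subsequences is ordered like $\sigma$. Let $\S_n(\Sigma)$ be the set of
permutations of length $n$ avoiding every pattern in $\Sigma$. Let $\fp(\pi)$
count the indices with $\pi_i=i$, and $\exc(\pi)$ those with $\pi_i>i$.
Following \cite{E}, put
$$F_\Sigma(x,q,z)=\sum_{n\ge0}\sum_{\pi\in\S_n(\Sigma)}x^{\fp(\pi)}q^{\exc(\pi)}z^n,
\qquad s_n^k(\sigma)=|\{\pi\in\S_n(\sigma):\fp(\pi)=k\}|.$$
A series is \emph{D-finite} in $z$ if it satisfies a nontrivial linear
differential equation in $z$ with polynomial coefficients. Our results complete
the following classification, whose first two parts come from \cite{E}.

\begin{theorem}\label{th:class}
Let $\emptyset\ne\Sigma\subseteq\S_3$. Both $F_\Sigma(x,q,z)$ and the
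derangement series $F_\Sigma(0,1,z)$ are
\begin{enumerate}
\item rational if $|\Sigma|\ge2$;
\item algebraic and not rational if $\Sigma$ is $\{132\}$, $\{213\}$ or $\{321\}$;
\item D-finite and not algebraic if $\Sigma=\{123\}$;
\item not D-finite if $\Sigma$ is $\{231\}$ or $\{312\}$.
\end{enumerate}
\end{theorem}

Section~\ref{sec:pre} fixes notation and lists the results that we quote.
Section~\ref{sec:123} determines $F_{123}(x,q,z)$ (Theorem~\ref{th:123}) and
proves the conjecture of \cite{FTHZ} for every number of fixed points
(Theorem~\ref{th:gamma}). Section~\ref{sec:231} gives the asymptotic behavior
of the coefficients of $F_{231}(x,1,z)$ for all $x\ge0$
(Theorems~\ref{th:231} and~\ref{th:super}), and shows that the phase transition
asked about in \cite{CP} occurs at $x=1$. We close with some remarks.

\section{Arrays, paths and generating functions}\label{sec:pre}

\subsection{Arrays}
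We identify $\pi$ with its set of \emph{crosses} $(i,\pi_i)$, where $i$ is the
row and $\pi_i$ the column. A cross $(i,j)$ is an \emph{excedance} if $j>i$ and
a \emph{drop} if $j<i$. Write $(i,j)\prec(i',j')$ if $i<i'$ and $j<j'$. An
occurrence of 123 is then a chain of three crosses.

Let $\C(z)=\sum_n\C_nz^n=(1-\sqrt{1-4z})/(2z)$ be the Catalan series, and let
$$\C^{(j)}_m=[z^m]\,\C(z)^{j+1}=\frac{j+1}{2m+j+1}\binom{2m+j+1}{m}$$
be the ballot numbers, taken to be $0$ for $m<0$. The equation $\C=1+z\C^2$
gives
\begin{equation}\label{ballot}
\C^{(j)}_m=\C^{(j-1)}_m+\C^{(j+1)}_{m-1}\qquad(j\ge1).
\end{equation}

\subsection{Tunnels}\label{sec:tunnels}
A \emph{tunnel} of a Dyck path is a factor $\u B\d$ in which $B$ is a Dyck
path. It has \emph{depth $0$} if the semilength of $B$ equals the height at
which the factor starts. By \cite[Lemma~2.3]{E}, there is a bijection from
$\S_n(312)$ to Dyck paths of semilength $n$ that sends fixed points to tunnels
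of depth $0$. Inversion exchanges 312 and 231 and preserves $\fp$.

Let $f_h$ count Dyck paths translated to start at height $h$, with $z$ marking
semilength and $x$ marking tunnels of depth $0$. Then
$f_0=F_{231}(x,1,z)=F_{312}(x,1,z)$. A tunnel of depth $0$ contains no other,
so
\begin{equation}\label{cf}
f_h=\frac1{1-p_h},\qquad p_h=z\bigl((x-1)\C_hz^h+f_{h+1}\bigr),
\end{equation}
where $p_h$ counts the paths $\u B\d$. This is the continued fraction of
\cite[Theorem~3.7]{E}. If only tunnels starting below height $H$ are marked,
then \eqref{cf} holds for $h<H$, with $f_H=\C(z)$.

\subsection{Quoted results}
We use the following facts.
\begin{enumerate}
\item[(A)] If a real polynomial $P(y^2)+yQ(y^2)$ has all its zeros in
$\operatorname{Re}y<0$, then each of $P$ and $Q$ is real-rooted or zero
(Hermite--Biehler; see \cite{RS}).
\item[(B)] The coefficientwise product of two real-rooted polynomials with
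nonnegative coefficients is real-rooted or zero (Mal\'o; see \cite{RS}).
Multiplying both by a power of the variable extends this to Laurent polynomials.
\item[(C)] Diagonals of algebraic power series are D-finite \cite{L}.
\item[(D)] If a D-finite series has integer coefficients and positive radius of
convergence, then its minimal differential equation has only regular singular
points, with rational exponents (Chudnovsky, Katz; see \cite{DGS}).
\end{enumerate}
Fact (D) has been used to rule out D-finiteness by Garrabrant and Pak
\cite{GP}, among others.

\section{The pattern 123}\label{sec:123}

\subsection{The generating function}
For $p,m,r\ge0$, let $\T(p,m,r)$ be the set of $\tau\in\S_{p+m+r}(123)$ such
that the entries $1,\dots,p$ appear in decreasing order, and the last $r$
entries are decreasing and larger than $p$.

\begin{lemma}\label{lem:T}
$|\T(p,m,r)|=\C^{(p+r)}_m$.
\end{lemma}

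\begin{proof}
We use induction on $p+r+2m$. The case $p=r=0$ is the Catalan count. Reflection
in the secondary diagonal exchanges $p$ and $r$, so we may assume $p\ge1$.
Consider the entry just before the last $r$.

If it is at most $p$, it equals $1$. Deleting it is a bijection onto
$\T(p-1,m,r)$, because a new minimum inserted before a decreasing suffix creates
no 123. If it exceeds $p$, the last $r+1$ entries all follow the entry $1$, so
they decrease. These permutations form $\T(p,m-1,r+1)$, which is empty if
$m=0$. Now apply \eqref{ballot}.
\end{proof}

\begin{theorem}\label{th:123}
Let $\alpha=qzs\,\C(qzs^2)$ and $\beta=zs^{-1}\C(zs^{-2})$. Then
$$F_{123}(x,q,z)=[s^0]\ \C(qzs^2)\,\C(zs^{-2})
\left(1+xz+\alpha^2+\beta^2+\frac{(xz+\alpha^2+\alpha\beta+\beta^2)^2}{1-(\alpha+\beta)^2}\right),$$
where the right side is expanded in powers of $z$.
\end{theorem}

\begin{proof}
Let $\pi\in\S_n(123)$. Choose $a$ and $c$ maximal such that, for $I=[1,a]$ and
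$K=[n-c+1,n]$, the squares $I\times I$ and $K\times K$ contain no cross. Then
$a,c\le n/2$. Let $J=[a+1,n-c]$.

We encode $J$ by a word $w$, with the letters used in Motzkin path encodings of
permutations \cite{FZ}. A fixed point $t\in J$ gets the letter $\bullet$. Any
other $t\in J$ gets a pair of signs. The first sign is $+$ or $-$ according as
the cross in row $t$ is an excedance or a drop. The second sign records the same
for the cross in column $t$.

Suppose $J\neq\emptyset$. By maximality there are crosses $P\in[1,a+1]^2$ and
$P'\in[n-c,n]^2$. Every cross other than $P$ in $(J\cup K)^2$ follows $P$ in the
order $\prec$. Every cross other than $P'$ in $(I\cup J)^2$ precedes $P'$. As
there is no chain of three crosses, we get the following.
\begin{enumerate}
\item[(i)] A cross in $J\times J$ is $P$ or $P'$, so it is a fixed point at an
end of $J$.
\item[(ii)] Each of $I\times J$, $J\times I$, $J\times K$, $K\times J$ is an
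antichain.
\end{enumerate}
Also, $P$ lies in row or column $a+1$, and $P'$ lies in row or column $n-c$.
Hence $w$ does not begin with $(+,-)$ and does not end with $(-,+)$. Call a word
\emph{admissible} if it has these two properties and $\bullet$ occurs only at
its ends. The empty word is admissible.

Let $p,m,r$ be the numbers of crosses in $I\times J$, $I\times K$, $J\times K$.
Let $p',m',r'$ be the numbers in $J\times I$, $K\times I$, $K\times J$. The word
determines $p,r,p',r'$: the first signs consist of $r$ pluses and $p'$ minuses,
and the second signs of $p$ pluses and $r'$ minuses. In particular $p-p'=r-r'$.
By (i) and (ii), the excedances form a pattern $\tau\in\T(p,m,r)$, and the
transposed drops form a pattern $\tau'\in\T(p',m',r')$. We have $a=p+m=p'+m'$.
Since $p-p'=r-r'$, the last equality is equivalent to
\begin{equation}\label{balance}
p+r+2m=p'+r'+2m'.
\end{equation}

We claim that $\pi\mapsto(w,\tau,\tau')$ is a bijection onto all such triples
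with $w$ admissible and \eqref{balance} satisfied. Given a triple, put $a=p+m$
and $c=r+m=r'+m'$. The word tells us which rows and columns hold excedances,
drops and fixed points. So there is only one way to place $\tau$ and $\tau'$,
and by the definition of $\T$ their crosses fall in the six blocks above. The
numbers $a$ and $c$ are maximal, by admissibility if $w$ is nonempty and because
$a=c=n/2$ otherwise.

It remains to see that no cross is the middle element of a chain. A cross in
$I\times J$ or $J\times I$, or a fixed point at $a+1$, has no predecessor. A
cross in $J\times K$ or $K\times J$, or a fixed point at $n-c$, has no
successor. A cross in $I\times K$ is comparable only to excedances, and $\tau$
avoids 123. The same argument with $\tau'$ applies to $K\times I$. This proves
the claim.

By Lemma~\ref{lem:T},
$$\sum_m|\T(p,m,r)|\,(qz)^{p+m+r}s^{p+r+2m}=\C(qzs^2)\,\alpha^{p+r}.$$
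Similarly, $\tau'$ contributes $\C(zs^{-2})\beta^{p'+r'}$, and extracting
$[s^0]$ imposes \eqref{balance}. So each sign $+$ has weight $\alpha$, each sign
$-$ has weight $\beta$, and $\bullet$ has weight $xz$. The admissible words of
length $0$ and $1$ have total weights $1$ and $xz+\alpha^2+\beta^2$. In a longer
word, each end contributes $xz+\alpha^2+\alpha\beta+\beta^2$, and each inner
letter contributes $(\alpha+\beta)^2$.
\end{proof}

Let $W_{k,b}(y)$ count admissible words with $k$ letters $\bullet$ and $b$ other
letters, with $y$ marking the signs $+$. Then $W_{0,0}=W_{1,0}=1$,
$W_{0,1}=1+y^2$, and in the remaining cases with $k\le2$,
\begin{gather*}
W_{0,b}=(1+y+y^2)^2(1+y)^{2b-4},\\
W_{1,b}=2(1+y+y^2)(1+y)^{2b-2},\qquad W_{2,b}=(1+y)^{2b}.
\end{gather*}

\begin{corollary}\label{cor:sum}
Let $k\in\{0,1,2\}$, $N=n-k$, $0\le e\le N$ and $d=2e-N$. The number of
$\pi\in\S_n(123)$ with $k$ fixed points and $e$ excedances is
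$$\sum_{0\le b\le N/2}\frac{(b+1)^2-d^2}{(N-b+1)^2}
\binom{N-b+1}{e+1}\binom{N-b+1}{N-e+1}\,[y^{b+d}]\,W_{k,b}(y).$$
\end{corollary}

\begin{proof}
In the bijection above, $d$ is the number of excedances minus the number of
drops, so $d=r-r'$. If $w$ has $b$ pairs of signs, then $p+r=b+d$,
$p'+r'=b-d$, $m=N-e-b$ and $m'=e-b$. By Lemma~\ref{lem:T}, each word is
completed in $\C^{(b+d)}_{N-e-b}\,\C^{(b-d)}_{e-b}$ ways.
\end{proof}

\subsection{Excedances}
Let $G_{n,k}(q)$ be the sum of $q^{\exc(\pi)}$ over the $\pi\in\S_n(123)$ with
$k$ fixed points. For example, Corollary~\ref{cor:sum} gives
\begin{gather*}
G_{4,0}=7q^2,\qquad G_{5,0}=10q^2+10q^3,\\
G_{6,0}=2q^2+62q^3+2q^4,\qquad G_{8,0}=45q^3+635q^4+45q^5.
\end{gather*}
The case $k=0$ of the next theorem proves the conjecture of \cite{FTHZ}.

\begin{theorem}\label{th:gamma}
For all $n\ge k\ge0$ there are numbers $\gamma_i\ge0$ such that
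$$G_{n,k}(q)=\sum_{0\le i\le (n-k)/2}\gamma_i\,q^i(1+q)^{n-k-2i}.$$
Moreover, $(-1)^{n/2}G_{n,0}(-1)\ge\C_{n/2}^2$ for even $n$.
\end{theorem}

\begin{proof}
We may assume $k\le2$. Write $G_{n,k}=\sum_bg_b$, where $g_b(q)$ collects the
terms of index $b$ in Corollary~\ref{cor:sum}. We show that each nonzero $g_b$
is real-rooted.

Let $W_{k,b}=\sum_{j=0}^{2b}w_jy^j$ and
$\widetilde W=\sum_j(j+1)(2b-j+1)w_jy^j$. Except for $W_{0,1}$, the zeros of
$W_{k,b}$ lie in $\operatorname{Re}y<0$. This property is preserved by reversing
the coefficients. By the Gauss--Lucas theorem it is also preserved by
$W\mapsto(yW)'$. Hence $\widetilde W$ has it too, and by (A) its even and odd
parts are real-rooted in $y^2$, or zero. In the exceptional case
$\widetilde W=3+3y^2$, and the same conclusion holds.

Up to a positive constant, $g_b$ is the coefficientwise product of
$$\sum_eq^e\,[y^{b+2e-N}]\,\widetilde W,\qquad q^{-1}(1+q)^{N-b+1},\qquad
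q^b(1+q)^{N-b+1}.$$
So $g_b$ is real-rooted by (B).

The coefficients of $g_b$ are nonnegative and invariant under $e\mapsto N-e$.
Its zeros other than $0$ and $-1$ therefore come in pairs $-t,-1/t$ with $t>0$,
and
$$(q+t)(q+1/t)=(1+q)^2+(t+1/t-2)q.$$
Multiplying out, $g_b$ is a nonnegative combination of the polynomials
$q^i(1+q)^{N-2i}$. Hence so is $G_{n,k}$. Finally, for $k=0$ and $n$ even, we
have $G_{n,0}(-1)=(-1)^{n/2}\gamma_{n/2}$ and $g_0=\C_{n/2}^2q^{n/2}$.
\end{proof}

\subsection{Fixed points}
By \cite[Proposition~3.1]{E}, the permutations in $\S_n(123)$ have $2\C_{n-1}$
fixed points in all if $n\ge2$ is even, and $2\C_{n-1}-\C_{(n-1)/2}^2$ if $n$ is
odd. None has more than two. With $\Theta(z)=\sum_ns_n^2(123)z^n$, this gives
\begin{equation}\label{fp123}
F_{123}(x,1,z)=\C(z)+(x-1)\Bigl(2z\C(z)-\sum_{m\ge0}\C_m^2z^{2m+1}\Bigr)+(x-1)^2\,\Theta(z).
\end{equation}
Let $U_j$ denote the Chebyshev polynomials of the second kind.

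\begin{theorem}\label{th:two}
With $\lambda=(1+2z)/(1+z)$,
$$\Theta(z)=z^2\C(z)-\sum_{j>i\ge0}\C_i\C_j\,z^{i+j+2}\,U_{2j-2i-1}(\lambda/2).$$
\end{theorem}

The series begins $z^2+3z^4+2z^5+18z^6+28z^7+153z^8$.

\begin{proof}
Put $q=1$ in Theorem~\ref{th:123} and take the coefficient of $x^2$. Odd powers
of $\alpha+\beta$ involve only odd powers of $s$, so
$\Theta=[s^0]\,\alpha\beta/(1-\alpha-\beta)$. From $\alpha^2=\alpha/s-z$ and
$\beta^2=s\beta-z$ we get
\begin{align*}
\alpha\beta(1-\alpha-\beta)&=(1-s-s^{-1})\alpha\beta+z(\alpha+\beta),\\
(\beta-s\alpha)(1-\alpha-\beta)&=(1-s)(\alpha+\beta+z-\alpha\beta).
\end{align*}
With $D=1-\lambda s+s^2$, these two identities combine to give
$$\frac{\alpha\beta}{1-\alpha-\beta}=\frac sD
\left(-\alpha\beta-\frac{z^2}{1+z}+\frac{z(\beta-s\alpha)}{(1+z)(1-s)}\right).$$
Expand $1/D=\sum_jU_j(\lambda/2)s^j$ and $1/(1-s)$ in nonnegative powers of $s$.
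The term $-\alpha\beta$ yields the double sum in the statement. The terms with
$z^2$ and $s\alpha$ contribute nothing to $[s^0]$. For the remaining term, use
$$\frac{s}{(1+z)(1-s)D}=\frac1{1-s}-\sum_\pm\frac{1}{(1+s_\pm)(1-s/s_\pm)},$$
where $s_+$ and $s_-=1/s_+$ are the roots of $D$, viewed as power series in $z$.
That term therefore contributes
$$z\beta(1)-z\sum_\pm\frac{\beta(s_\pm)}{1+s_\pm},$$
where $\beta(s)$ denotes $\beta$ as a function of $s$. Here $\beta(1)=z\C(z)$.
Substituting $z(1-s)$ for $\beta$ in $\beta^2-s\beta+z$ gives $z(1+z)D$. Since
only one root of this quadratic vanishes at $z=0$, we have
$\beta(s_\pm)=z(1-s_\pm)$. The two summands now cancel, because $s_-=1/s_+$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:class}(3)]
After the substitution $z\mapsto z^2s^2$, the expression in
Theorem~\ref{th:123} becomes an algebraic power series, whose diagonal in $z$
and $s$ is $F_{123}(x,q,z^2)$. The same holds with $x=0$ and $q=1$. So both
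series are D-finite, by (C). Specializing $x$ and $q$ preserves algebraicity, so
it remains to show that $F_{123}(0,1,z)$ is not algebraic.

For $-\frac14<z<0$, define
$$\mathcal L[\phi]=\frac1\pi\,\mathrm{p.v.}\!\int_0^\pi\phi(\theta)
\left(\frac1z-\frac1{2\cos\theta-\lambda}\right)d\theta.$$
By the classical principal value formula for Chebyshev polynomials,
$\mathcal L[1]=1/z$ and $\mathcal L[\cos j\theta]=-\frac12U_{j-1}(\lambda/2)$
for $j\ge1$. Thus \eqref{fp123} and Theorem~\ref{th:two} give
$$F_{123}(0,1,z)=(1-z)^2\C(z)+\mathcal L\bigl[\,|z\C(ze^{2i\theta})|^2\bigr].$$
With $\xi=\sqrt{1-4ze^{2i\theta}}$ and $R=|\xi|^2$, we have
$4|z\C(ze^{2i\theta})|^2=1-\xi-\bar\xi+R$. The function
$\mathcal L[1-\xi-\bar\xi]$ is algebraic, since
$U_{j-1}(\lambda/2)=(s_+^j-s_-^j)/(s_+-s_-)$. So it suffices to show that
$\mathcal L[R]$ is not algebraic.

Let $\delta=1+4z$ decrease to $0$. We have
$$R^2=\delta^2+4(1-\delta)\cos^2\theta,\qquad \partial_\delta R=O(1),\qquad
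\partial_\delta^2R=\frac{\sin^22\theta}{R^3}.$$
The part of the integral away from $\theta=\pi/2$ is smooth in $\delta$ up to
$\delta=0$. Near $\pi/2$ the kernel is smooth and equals
$-\frac52+O(\delta+|\theta-\pi/2|)$, and the integral of $\partial_\delta^2R$ is
asymptotic to $\log(1/\delta)$. Hence
$\partial_\delta^2\mathcal L[R]\sim-\frac5{2\pi}\log(1/\delta)$. No function with
a Puiseux expansion behaves in this way.
\end{proof}

\section{The patterns 231 and 312}\label{sec:231}

Let $Z_n(x)=\sum_{\pi\in\S_n(231)}x^{\fp(\pi)}$, so that $Z_n(0)=s_n^0(231)$ and
$Z_n(1)=\C_n$. Put
$$\omega=\frac29\,\frac{\Gamma(1/6)\Gamma(3/2)}{\Gamma(5/3)},\qquad
\kappa=7\,\omega^{6/7}(4\pi)^{-2/7}\approx4.01.$$

\subsection{Weights $x<1$}

\begin{theorem}\label{th:231}
There is a function $\K:[0,1)\to(0,\infty)$ such that, whenever $x_n\ge0$ and
$x_n\to x_*\in[0,1)$,
$$Z_n(x_n)\sim\K(x_*)\,4^n\,n^{-13/14}\exp\bigl(-\kappa(1-x_n)^{4/7}n^{1/7}\bigr).$$
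\end{theorem}

We truncate the continued fraction so that it can be continued beyond
$|z|=\frac14$. The jump across the resulting cut is governed by a discrete
Schr\"odinger equation with a potential of order $h^{-3/2}$, which we solve by
Langer's Airy approximation \cite[Chapter~11]{O}. Low-energy estimates of this
kind for differential operators go back at least to Yafaev \cite{Y}.

In this subsection $x=x_n$, $n$ is large, and constants may depend on $x_*$. Set
$$H=\lfloor n^{3/5}\rfloor,\qquad r=\tfrac14(1+n^{-4/5}),\qquad
k_1=\arctan n^{-2/5},\qquad V_h=(1-x)\C_hz^{h+1/2}.$$
The substitution $z=1/(4\cos^2k)$ maps $(0,k_1]$ onto $(\frac14,r]$. For such
$k$, define $u_{-1}=0$, $u_0=1$,
\begin{equation}\label{rec}
u_{h+1}+u_{h-1}=(2\cos k+V_h)\,u_h\qquad(0\le h<H),
\end{equation}
and $E(k)=|u_H-e^{ik}u_{H-1}|^2$.

\begin{lemma}\label{lem:int}
$$\frac{Z_n(x)}{4^n}=\frac4\pi\int_0^{k_1}\frac{\sin^2k\,\cos^{2n}k}{E(k)}
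\bigl(1-(z/r)^{n+1}\bigr)\,dk+O\bigl(e^{-n^{1/5}/5}\bigr).$$
\end{lemma}

\begin{proof}
In this proof $f_h$ denotes the truncated series of Section~\ref{sec:tunnels},
with $f_H=\C(z)$. The truncation changes only the weights of paths that rise
above height $H$, and all weights lie in $[0,1]$. By the maximal form of
Hoeffding's inequality, $|Z_n(x)-[z^n]f_0|\le4^ne^{-H^2/(4n)}$.

The functions $m_h=\sqrt z\,f_h$ satisfy
\begin{equation}\label{ric}
1/m_h=z^{-1/2}+V_h-m_{h+1}\qquad(h<H).
\end{equation}
Let $z=\rho e^{i\theta}$ with $0<\rho\le r$ and $0<\theta\le\pi$. Then $m_H$ is
the root of $m+1/m=z^{-1/2}$ with $|m|<1$, so $\Im m_H>0$. We have
$|\sin(h+\frac12)\theta|\le(2h+1)\sin\frac\theta2$ and $(2h+1)\C_h\le4^h$, and
also $(4r)^H\le2$. Hence
$$\Im(z^{-1/2}+V_h)\le-\tfrac12\rho^{-1/2}\sin\tfrac\theta2\qquad(h<H).$$
Downward induction in \eqref{ric} gives $\Im m_h>0$ for all $h\le H$, and
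$|f_0|\le2/\sin\frac\theta2$.

On the upper side of $(\frac14,r]$ we have $m_H=e^{ik}$, and $z^{-1/2}+V_h$ is
real. So again every $m_h$ is finite and has positive imaginary part. For
$|z|<\frac14$ we have $|f_0|\le2$. Since $f_0$ is a rational function of $z$ and
$\sqrt{1-4z}$, it follows that $f_0$ is holomorphic in the disc $|z|<r$ slit
along $[\frac14,r]$, and continuous up to the boundary.

Integrate $f_0(z)(z^{-n-1}-r^{-n-1})$ along this boundary. On the circle
$|z|=r$, the second factor is at most $2(n+1)r^{-n-1}|\sin\frac\theta2|$ in
modulus. Therefore
$$[z^n]f_0=\frac1\pi\int_{1/4}^r\Im f_0(z+i0)\,(z^{-n-1}-r^{-n-1})\,dz+O(nr^{-n}).$$
On the cut, \eqref{rec} and \eqref{ric} give
$$u_h-m_hu_{h-1}=m_h(u_{h+1}-m_{h+1}u_h),\qquad \Im m_h=|m_h|^2\Im m_{h+1}.$$
Taking products over $0\le h<H$, we get $\Im m_0=\sin k/E(k)$. Thus
$\Im f_0=\sin2k/E(k)$, and the change of variable from $z$ to $k$ finishes the
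proof.
\end{proof}

The next lemma disposes of the values of $k$ that are not of order $n^{-3/7}$.

\begin{lemma}\label{lem:crude}
We have $E(k)\ge\frac12$ for $0<k\le k_1$. There is $c>0$ such that, for each
fixed $\epsilon>0$ and large $n$, $E(k)\ge\exp(c\,\epsilon^{-1/3}n^{1/7})$ for
$0<k\le\epsilon n^{-3/7}$.
\end{lemma}

\begin{proof}
Let $c_h=\cos k+V_h/2$ for $h<H$, and $c_H=\cos k$. This sequence decreases,
because $V_{h+1}/V_h=4z(2h+1)/(2h+4)<1$. Let $g$ be the first index with
$c_g\le1$, and put $\Delta_h=u_h-u_{h-1}$. Since
$\Delta_{h+1}=\Delta_h+2(c_h-1)u_h$, we have $u_h>0$ for $0\le h\le g$, and
$1=\Delta_0\le\dots\le\Delta_g$. Consider
$$\Pi_h(t)=\frac{u_h^2-2tu_hu_{h-1}+u_{h-1}^2}{1+t}
=\frac{\Delta_h^2}2+\frac{1-t}{1+t}\cdot\frac{(u_h+u_{h-1})^2}2.$$
It is nonincreasing in $t>0$, and \eqref{rec} gives $\Pi_{h+1}(c_h)=\Pi_h(c_h)$.
So $\Pi_h(c_h)$ is nondecreasing in $h$, and
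$$E(k)\ge\Pi_H(c_H)\ge\Pi_g(c_g)\ge\Delta_g^2/2\ge1/2.$$

Now let $\eta=\epsilon^2n^{-6/7}$ and $k^2\le\eta$. Since $V_h$ is at least a
constant times $(h+1)^{-3/2}$, there is $c>0$ such that $V_h\ge2\eta$ for
$h\le L:=\lfloor c\,\eta^{-2/3}\rfloor$. Here $L<H$ for large $n$. For $h\le L$
we have $2(c_h-1)\ge\eta$. So $g>L$, and $\Delta_h+\sqrt\eta\,u_h$ grows by a
factor of at least $1+\sqrt\eta$ at each of these steps. Hence
$\Delta_g\ge\Delta_L+\eta u_L\ge\sqrt\eta\,(1+\sqrt\eta)^L$, and the second
bound follows.
\end{proof}

\begin{lemma}\label{lem:wkb}
Let $v=(1-x)/(2\sqrt\pi)$ and $S=3\omega v^{2/3}k^{-1/3}$. There is $a_*>0$,
depending only on $x_*$, such that
$$E(k)\sim\pi a_*^2\,k\,e^{2S}$$
uniformly for $kn^{3/7}$ in any compact subset of $(0,\infty)$.
\end{lemma}

\begin{proof}
It is enough to consider an arbitrary sequence $k=k_n\asymp n^{-3/7}$. Let
$$Q(t)=vt^{-3/2}-k^2,\qquad T=(v/k^2)^{2/3}\asymp n^{4/7},\qquad
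\Lambda=kT\asymp n^{1/7}.$$
Then $Q(T)=0$ and $T=o(H)$, and a beta integral gives $\int_0^T\sqrt Q=S$. Put
$\epsilon_h=h^{-2}+k^2h^{-1/2}$. Since $Hk^2\to0$, Stirling's formula gives
\begin{equation}\label{pot}
2\cos k+V_h=2+Q(h)+O(\epsilon_h)\qquad(1\le h<H).
\end{equation}

\emph{Step 1: approximate solutions.} Define $\zeta(t)$ to have the sign of
$T-t$ and to satisfy $\frac23|\zeta|^{3/2}=|\int_t^T\sqrt{|Q|}\,|$. Then
$\zeta\zeta'^2=Q$. Also $\zeta(t)=\Lambda^{2/3}\zeta_0(t/T)$ for a fixed smooth
function $\zeta_0$ on $(0,\infty)$ with $\zeta_0'<0$. The functions
$$A=|\zeta'|^{-1/2}\Ai(\zeta),\qquad B=|\zeta'|^{-1/2}\Bi(\zeta)$$
satisfy $A'B-AB'=1/\pi$. They solve $y''=(Q+R)y$, where
$R=|\zeta'|^{1/2}(|\zeta'|^{-1/2})''$. The function $|\zeta_0'|^{-1/2}$ has
convergent Puiseux expansions at $0$ and at $\infty$. By scaling,
$R(t)=O(t^{-2})$ uniformly.

Let $\Omega(t)=\exp\int_t^T\sqrt Q$ for $t\le T$, and $\Omega(t)=1$ for
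$t\ge T$. This function is nonincreasing, and $\Omega(0)=e^S$. We use the
standard bounds
$$\Ai(\zeta)=O\bigl((1+|\zeta|)^{-1/4}\Omega^{-1}\bigr),\qquad
\Bi(\zeta)=O\bigl((1+|\zeta|)^{-1/4}\Omega\bigr).$$
For $h\ge2$ and $|t-h|\le1$, they give
\begin{equation}\label{size}
\Omega(h)|A(t)|+\frac{|B(t)|}{\Omega(h)}=O\bigl(M_h^{1/2}\bigr),\qquad
M_h=\begin{cases}h^{3/4}&\text{if }h\le T/2,\\
T\Lambda^{-2/3}&\text{if }T/2<h\le2T,\\ 1/k&\text{if }h>2T.\end{cases}
\end{equation}
Here we used $|\zeta'|^{-1}|\zeta|^{-1/2}=|Q|^{-1/2}$ in the outer ranges, and
$|\zeta'|\asymp\Lambda^{2/3}/T$ in the middle one. As $\epsilon_h=O(h^{-2})$ for
$h\le2T$, we have for each fixed $j\ge2$
\begin{equation}\label{sum}
\sum_{j<h<H}\epsilon_hM_h=O\bigl(j^{-1/4}+\Lambda^{-2/3}+kH^{1/2}\bigr)
=O(j^{-1/4})+o(1).
\end{equation}

For $y\in\{A,B\}$, let $e_y(h)=y(h+1)+y(h-1)-(2\cos k+V_h)y(h)$. The second
difference of $y$ at $h$ is $\int_{-1}^1(1-|t|)\,y''(h+t)\,dt$. In this integral
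$$y''(h+t)=(Q(h)+O(h^{-2}))\,y(h+t).$$
Moreover $\int_{-1}^1(1-|t|)\,y(h+t)\,dt=y(h)+O(\sup|y''|)$, and
$(h^{-3/2}+k^2)^2=O(\epsilon_h)$. Together with \eqref{pot}, this gives
\begin{equation}\label{res}
e_y(h)=O\Bigl(\epsilon_h\sup_{|t-h|\le1}|y(t)|\Bigr)\qquad(2\le h<H).
\end{equation}

\emph{Step 2: variation of constants.} Let
\begin{gather*}
a_h=u_{h+1}B(h)-u_hB(h+1),\qquad b_h=u_hA(h+1)-u_{h+1}A(h),\\
w_h=A(h+1)B(h)-A(h)B(h+1).
\end{gather*}
The function $A(t)B(h)-A(h)B(t)$ solves the differential equation, and has value
$0$ and slope $1/\pi$ at $t=h$. So $w_h=1/\pi+O(h^{-3/2}+k^2)$. Direct
computation gives
\begin{gather}
w_hu_i=a_hA(i)+b_hB(i)\qquad(i=h,h+1),\label{repr}\\
a_h-a_{h-1}=-u_he_B(h),\qquad b_h-b_{h-1}=u_he_A(h).\notag
\end{gather}
Put $N_h=|a_h|+\Omega(h)^2|b_h|$, and fix a large $j$. For $j<h<H$,
\eqref{size} and \eqref{repr} give $u_h=O(M_h^{1/2}N_{h-1}/\Omega(h))$. Then
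\eqref{res} gives
$$|a_h-a_{h-1}|+\Omega(h)^2|b_h-b_{h-1}|=O(\epsilon_hM_hN_{h-1}).$$
Since $\Omega$ is nonincreasing, $N_h\le(1+O(\epsilon_hM_h))N_{h-1}$. By
\eqref{sum}, $N_h=O(N_j)$ throughout. Now sum the increments, using
$\Omega\ge1$ and $|b_j|\le N_j/\Omega(j)^2=o(N_j)$. We obtain
\begin{equation}\label{stable}
|a_{H-1}-a_j|+|b_{H-1}|\le\bigl(c_0j^{-1/4}+o(1)\bigr)N_j,
\end{equation}
with $c_0$ independent of $j$.

\emph{Step 3: the initial values.} Let $v_*=\lim v$. For fixed $h$, $u_h$ tends
to the solution $u_h^*$ of \eqref{rec} with $k=0$ and $x=x_*$. This solution is
positive and increasing. For fixed $t>0$ we have $\zeta(t)\to\infty$ and
$e^{-S}\Omega(t)\to\exp(-4\sqrt{v_*}\,t^{1/4})$. The asymptotics of the Airy
functions give
\begin{align*}
e^{-S}B(t)\to B_*(t)&=\pi^{-1/2}v_*^{-1/4}t^{3/8}\exp(-4\sqrt{v_*}\,t^{1/4}),\\
e^{S}A(t)\to A_*(t)&=\tfrac12\pi^{-1/2}v_*^{-1/4}t^{3/8}\exp(4\sqrt{v_*}\,t^{1/4}).
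\end{align*}
Hence, as $n\to\infty$,
\begin{align*}
e^{-S}a_j&\to a_j^*=B_*(j)\left[(u^*_{j+1}-u^*_j)+u_j^*\Bigl(1-\frac{B_*(j+1)}{B_*(j)}\Bigr)\right],\\
e^{-S}\Omega(j)^2b_j&\to\frac{B_*(j)}2\left[-(u^*_{j+1}-u^*_j)+u_j^*\Bigl(\frac{A_*(j+1)}{A_*(j)}-1\Bigr)\right].
\end{align*}
In both brackets, the factor multiplying $u_j^*$ is asymptotic to
$\sqrt{v_*}\,j^{-3/4}$ as $j\to\infty$. So for large $j$ we have $a_j^*>0$ and
$\limsup_ne^{-S}N_j\le2a_j^*$.

Apply \eqref{stable} with one large $j$. It shows that $e^{-S}a_{H-1}$
eventually lies between two positive constants. If $\ell$ is any limit point of
this sequence, \eqref{stable} gives $|\ell/a_j^*-1|\le2c_0j^{-1/4}$ for all
large $j$. Therefore $a_*=\lim_ja_j^*$ exists, is positive, and depends only on
$x_*$. Moreover
$$e^{-S}a_{H-1}\to a_*,\qquad e^{-S}b_{H-1}\to0.$$

\emph{Step 4: the final values.} By \eqref{repr}, the function
$y=(a_{H-1}A+b_{H-1}B)/w_{H-1}$ agrees with $u$ at $H-1$ and $H$. On $[H-1,H]$
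we have $Q+R\sim-k^2$. Taylor's formula gives
$$u_H-e^{ik}u_{H-1}=y'(H)-iky(H)+O\bigl(k|y'(H)|+k^2|y(H)|\bigr).$$
So $E(k)\sim y'(H)^2+k^2y(H)^2$. At $t=H$ we have $\zeta\to-\infty$, and the
logarithmic derivative of $|\zeta'|^{-1/2}$ is $O(1/H)=o(k)$. The oscillatory
asymptotics of $\Ai$, $\Bi$ and their derivatives then show that $A'^2+k^2A^2$
and $B'^2+k^2B^2$ are both asymptotic to $k/\pi$ at $H$. Since
$w_{H-1}\to1/\pi$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:231}]
Fix a small $\epsilon>0$. By Lemma~\ref{lem:crude} and the inequality
$\cos^{2n}k\le e^{-nk^2}$, the values of $k$ outside
$[\epsilon n^{-3/7},\epsilon^{-1}n^{-3/7}]$ contribute
$O(\exp(-(\kappa+1)n^{1/7}))$ to the integral in Lemma~\ref{lem:int}. Inside
this interval, $\cos^{2n}k\sim e^{-nk^2}$ and $(z/r)^{n+1}\to0$ uniformly. By
Lemma~\ref{lem:wkb}, the contribution of the interval is asymptotic to
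$$\frac4{\pi^2a_*^2}\int k\,\exp\bigl(-6\omega v^{2/3}k^{-1/3}-nk^2\bigr)\,dk.$$
Put $\mu=\omega^{6/7}v^{4/7}n^{1/7}=\frac\kappa7(1-x)^{4/7}n^{1/7}$ and
$k=t\sqrt{\mu/n}$. The integral becomes
$$\frac\mu n\int t\,e^{-\mu(6t^{-1/3}+t^2)}\,dt,$$
over a range that contains a fixed neighborhood of $1$ when $\epsilon$ is small.
The function $6t^{-1/3}+t^2$ has its unique minimum $7$ at $t=1$, where its
second derivative is $14/3$. By Laplace's method, the last expression is
asymptotic to $n^{-1}\sqrt{3\pi\mu/7}\,e^{-7\mu}$. This proves the theorem, with
$$\K(x_*)=\frac{4\sqrt{3\kappa}\,(1-x_*)^{2/7}}{7\pi^{3/2}a_*^2}.\qedhere$$
\end{proof}

Let $X_n$ be the number of fixed points of a random $\pi\in\S_n(231)$, chosen
with probability $x^{\fp(\pi)}/Z_n(x)$.

\begin{corollary}\label{cor:231}
\begin{enumerate}
\item For each fixed $j\ge0$,
$$s_n^j(231)\sim\frac{\K(0)}{j!}\Bigl(\frac{4\kappa}7\Bigr)^j\,4^n\,n^{j/7-13/14}\,e^{-\kappa n^{1/7}}.$$
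\item For fixed $0<x<1$, the variable
$n^{-1/14}\bigl(X_n-\frac47\kappa x(1-x)^{-3/7}n^{1/7}\bigr)$ converges in law to
a centered normal variable of variance
$\frac47\kappa x(1-\frac{4x}7)(1-x)^{-10/7}$.
\item The series $\sum_ns_n^j(231)z^n$ is not D-finite for any $j\ge0$, and
$F_{231}(x,1,z)$ is not D-finite for any rational $x\in[0,1)$.
\end{enumerate}
\end{corollary}

\begin{proof}
(1) By Theorem~\ref{th:231}, $Z_n(tn^{-1/7})/Z_n(0)\to e^{4\kappa t/7}$ for all
$t\ge0$. These polynomials in $t$ have nonnegative coefficients, so they are
locally uniformly bounded in the complex plane. By Vitali's theorem their
coefficients converge to those of the limit.

(2) Let $\psi(t)=-\kappa(1-xe^t)^{4/7}$. For real $\theta$ and
$t=\theta n^{-1/14}$, Theorem~\ref{th:231} gives
$$\log\mathbb E\,e^{tX_n}=\log\frac{Z_n(xe^t)}{Z_n(x)}
=\psi'(0)\,\theta n^{1/14}+\tfrac12\psi''(0)\,\theta^2+o(1).$$
Thus the moment generating functions converge to that of the stated normal law.

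(3) Let $f$ be one of these series. It has nonnegative coefficients, which
become integers after rescaling $z$. Its radius of convergence is $\frac14$, and
all its derivatives are bounded on $[0,\frac14)$. Suppose that $f$ is D-finite.
By (D), near $\frac14$ it is a finite sum of terms $(1-4z)^\nu\log^i(1-4z)$ times
holomorphic functions, with $\nu$ rational. If this expansion had a
nonholomorphic term, the leading such term would make some derivative unbounded.
So $f$ is holomorphic at $\frac14$, contrary to Pringsheim's theorem.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:class}(4)]
The derangement series is covered by Corollary~\ref{cor:231}(3). Suppose that
$F_{231}(x,q,z)$ or $F_{312}(x,q,z)$ satisfied a linear differential equation in
$z$ with polynomial coefficients. Divide the equation by the largest possible
power of $x$ and set $x=0$. Then divide by the largest possible power of $q-1$
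and set $q=1$. The result is a nontrivial equation for the derangement series, a
contradiction.
\end{proof}

\subsection{Weights $x>1$}

\begin{theorem}\label{th:super}
Let $x>1$ be real. Then $F_{231}(x,1,z)$ is meromorphic in $|z|<\frac14$ and has
infinitely many poles in $(0,\frac14)$, so it is not D-finite. If $\rho$ is the
smallest of these poles, then $Z_n(x)\rho^n$ has a positive limit. Moreover,
$X_n$ is asymptotically normal, with mean and variance asymptotic to positive
multiples of $n$.
\end{theorem}

\begin{proof}
Fix $r<\frac14$. For all large $h$ we have
$(x-1)\C_hr^{h+1}\le\frac12-2r$. For such $h$, \eqref{cf} shows that
$f_{h+1}(r)\le2$ implies $f_h(r)\le2$. Starting from a truncation at height $H$
and letting $H\to\infty$, we get $f_h(r)\le2$ for all large $h$, locally
uniformly in $x$. By \eqref{cf}, every $f_h$ is therefore meromorphic in
$|z|<\frac14$.

The functions $m_h=\sqrt z\,f_h$ now satisfy \eqref{ric} for all $h$, and
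$z^{-1/2}+V_h$ is a decreasing function of $z>0$. By downward induction from a
large $h$, each $m_h$ is increasing between its poles in $(0,r)$. As $m_h$ is
positive near $0$, its poles and zeros alternate, beginning with a pole. The
zeros of $m_h$ are the poles of $m_{h+1}$. Choose $r$ to be neither a zero nor a
pole of any $m_h$. Then $m_h$ has one more pole in $(0,r)$ than $m_{h+1}$ if
$m_h(r)<0$, and equally many otherwise. So $f_0$ has $|\{h:m_h(r)<0\}|$ poles in
$(0,r)$.

Let $L$ be large. Since $\C_h4^{-h}\asymp h^{-3/2}$, we have
$r^{-1/2}+V_h(r)<2\cos(\pi/L)$ for $L<h<2L$, provided that $r$ is close enough
to $\frac14$. Suppose that $m_h(r)>0$ for all $h\in(L,2L]$. Put $y_L=1$ and
$y_h=m_h(r)y_{h-1}$. These numbers are positive, and \eqref{ric} gives
$$y_{h-1}+y_{h+1}<2\cos(\pi/L)\,y_h\qquad(L<h<2L).$$
Multiplying by $\sin(\pi(h-L)/L)$ and summing gives
$(y_L+y_{2L})\sin(\pi/L)<0$, which is absurd. As $r\to\frac14$, this argument
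applies to arbitrarily many disjoint intervals $(L,2L]$. So $f_0$ has infinitely
many poles, whereas a D-finite function has finitely many singularities.

By Pringsheim's theorem, $\rho$ is the radius of convergence of
$f_0=1/(1-p_0)$. The series $p_0=xz+z^2+\cdots$ has nonnegative coefficients, is
meromorphic in $|z|<\frac14$, and is less than $1$ on $(0,\rho)$. So it converges
at some $\rho'\in(\rho,\frac14)$, and $p_0(\rho)=1$. It follows that $\rho$ is a
simple pole of $f_0$, and the only pole of its modulus. This gives the estimate
for $Z_n(x)$.

Convergence of $p_0$ at $\rho'$ implies $p_h(\rho')<1$ for all $h\ge1$. By the
first paragraph, only finitely many levels $h$ need attention when $x$ varies, so
these inequalities persist when $x$ is slightly increased. Hence $p_0$ is jointly
analytic in a polydisc containing $(x,\rho)$. The limit theorem for a moving
simple pole \cite[Theorem~IX.9]{FS} now shows that $X_n$ is asymptotically normal
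with linear mean and variance, provided that the variance constant is nonzero.

To check this, choose a random path $\u B\d$ with the probabilities given by the
terms of $p_0(x,\rho)=1$. Let $N$ be its semilength and $J$ its number of tunnels
of depth $0$. Implicit differentiation shows that the mean constant is
$c=\mathbb EJ/\mathbb EN$ and the variance constant is
$\mathrm{Var}(J-cN)/\mathbb EN$. Both are positive, because $(N,J)$ takes the
values $(1,1)$ and $(2,0)$.
\end{proof}

\section{Final remarks}

For the patterns 231 and 312, the number of fixed points under the weight $x$ has
order $n^{1/7}$ for $0<x<1$, order $n^{1/4}$ for $x=1$ by \cite{HRS}, and order
$n$ for $x>1$. For 132, 213 and 321, the transition takes place at $x=3$ instead
\cite{CP}.

A comment in \cite[A258041]{OEIS} suggests, on numerical grounds, that
$\C_n/(n\,s_n^0(231))$ has a limit near $0.105$. By Theorem~\ref{th:231} this
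ratio tends to infinity, like $n^{-11/7}e^{\kappa n^{1/7}}$. That function has a
very flat minimum near $n=(11/\kappa)^7\approx1200$, which may account for the
observation.

Our formula for $\K(x)$ involves the limit $a_*$, for which we have no closed
form. We have also not studied the asymptotics of $F_{231}(x,q,z)$ for $q\ne1$.
The question raised in \cite{E} about the full cycle type of pattern-avoiding
permutations is not addressed here.

\end{document}
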